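\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}

\begin{document}

\title{Local conical dimensions by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feng, K\"aenm\"aki, and Suomala determined how fast the relative mass of a half-ball can decay at typical points of an arbitrary measure on $\R^n$. We give a short proof of their theorem, in which two applications of Fubini's theorem replace the covering lemma. The proof works for every Borel cone $C$ with $C\cup(-C)=\R^n$, and for all other Borel cones the result fails.
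\end{abstract}

\maketitle

\section{Introduction and notation}

Let $\mu$ be a measure on $\R^n$, let $C$ be a cone, and write $C(x,r)=B(x,r)\cap(x+C)$. This note concerns the following question: How small can the ratio
\begin{equation}\label{eq:ratio}
  \frac{\mu\bigl(C(x,r)\bigr)}{\mu\bigl(B(x,r)\bigr)}
\end{equation}
be at a $\mu$-typical point $x$ as $r\downarrow0$? For a closed half-space $C$, the answer is the main theorem of Feng, K\"aenm\"aki, and Suomala \cite[Theorem 2.1]{FKS}: the ratio is eventually at least $f(r)$ whenever $f$ is increasing and $f(t)/t$ is integrable. If the half-spaces are slightly widened, the bound is uniform over all directions. In particular, the local dimensions of $\mu$ can be read off from such cones.

We prove both statements from the observation that, of any two points $x$ and $y$ with $|x-y|\le r$, at least one lies in the cone of the other: $y\in C(x,r)$ or $x\in C(y,r)$. Integrating this over pairs of points bounds, in each ball of diameter $r$, the mass of the set where \eqref{eq:ratio} is small. Integrating over the centre of the ball makes the bound global. Since only the identity $C\cup(-C)=\R^n$ is used, we also find out exactly which fixed Borel cones give the local dimensions of all measures. The separate results on narrow cones in \cite[\S\S3--4]{FKS} are not considered here.

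Conical densities go back to Besicovitch \cite{Besicovitch} and Marstrand \cite{Marstrand}; for one-sided densities and dimensions on the line, see \cite{Mattila,Falconer}. The works closest to this note are \cite{FKS} and the upper density theorem of Cs\"ornyei, K\"aenm\"aki, Rajala, and Suomala \cite[Theorem 3.1]{CKRS}. Both rely on points that are almost extremal in a given direction. In \cite[Lemma 2.4]{FKS} one takes a maximal packing, splits it into well separated subfamilies, keeps a heavy subfamily, and moves each centre to an almost extremal point so as to obtain disjoint half-balls. None of these steps is needed below. We do retain the Borel--Cantelli argument over dyadic scales from \cite{FKS}, and the reduction to finitely many directions from \cite{CKRS,FKS}. The count of pairs is the easy half of Landau's theorem on the scores in a tournament \cite{Landau}; an integral version appears in \cite{Thornblad}. Averaging over the centre of a ball is a standard device.

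Our notation follows \cite{FKS}. A \emph{measure} is a Borel regular measure on $\R^n$ that is finite on bounded sets, the balls $B(x,r)$ are closed, and $S^{n-1}$ is the unit sphere. Ratios such as \eqref{eq:ratio} are considered only on the support of $\mu$, which has full measure. The upper and lower limits of $\log\mu(B(x,r))/\log r$ as $r\downarrow0$ are the \emph{local dimensions} $\udimloc(\mu,x)$ and $\ldimloc(\mu,x)$. A \emph{cone} is a set $C\subset\R^n$ with $tC=C$ for all $t>0$. Given $\theta\in S^{n-1}$ and $0\le\alpha\le1$, we put
\[
  H(x,\theta,\alpha)=\{y\in\R^n:(y-x)\cdot\theta>\alpha|y-x|\}
\]
and $H(x,\theta)=H(x,\theta,0)$. The cone $C=\{y:y\cdot\theta\le0\}$ satisfies $C\cup(-C)=\R^n$ and $C(x,r)=B(x,r)\setminus H(x,\theta)$.

\section{Decay of general measures on large cones}

The following is \cite[Theorem 2.1]{FKS}, with more cones allowed in the first part. The positivity of $f$ is tacit in \cite{FKS}.

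\begin{theorem}\label{thm:main}
  Suppose that $\mu$ is a measure on $\R^n$ and that $f\colon(0,1)\to(0,\infty)$ is increasing and satisfies
  \begin{equation}\label{eq:int}
    \int_0^1\frac{f(t)}{t}\,dt<\infty.
  \end{equation}

  (1) For every Borel cone $C$ with $C\cup(-C)=\R^n$, we have
  \[
    \liminf_{r\downarrow0}\frac{\mu\bigl(C(x,r)\bigr)}{f(r)\mu\bigl(B(x,r)\bigr)}\ge1
  \]
  at $\mu$-almost every $x$. In particular, for each $\theta\in S^{n-1}$ this holds with $C(x,r)=B(x,r)\setminus H(x,\theta)$.

  (2) For every $0<\alpha\le1$, we have
  \[
    \liminf_{r\downarrow0}\inf_{\theta\in S^{n-1}}\frac{\mu\bigl(B(x,r)\setminus H(x,\theta,\alpha)\bigr)}{f(r)\mu\bigl(B(x,r)\bigr)}\ge1
  \]
  at $\mu$-almost every $x$.
\end{theorem}

The function $f(t)=(1-\log t)^{-2}$ satisfies \eqref{eq:int}, and $\log f(r)/\log r\to0$ as $r\downarrow0$. As the numerators above are at most $\mu(B(x,r))$, we recover \cite[Corollary 2.2]{FKS} in the following form.

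\begin{corollary}\label{cor:dim}
  Let $\mu$, $C$, and $\alpha$ be as in Theorem \ref{thm:main}. At $\mu$-almost every $x$, both
  \[
    \frac{\log\mu\bigl(C(x,r)\bigr)}{\log r}
    \qquad\text{and}\qquad
    \sup_{\theta\in S^{n-1}}\frac{\log\mu\bigl(B(x,r)\setminus H(x,\theta,\alpha)\bigr)}{\log r}
  \]
  have upper limit $\udimloc(\mu,x)$ and lower limit $\ldimloc(\mu,x)$ as $r\downarrow0$.
\end{corollary}

\begin{remark}
  (1) Neither \eqref{eq:int} nor the assumption $C\cup(-C)=\R^n$ can be weakened. For the former, see \cite[Proposition 2.5]{FKS}, and for the latter, Proposition \ref{prop:sharp} below.

  (2) The cone $C$ need not contain a half-space. A planar example is $\{z\in\mathbb{C}:\operatorname{Re}(z^3)\ge0\}$, which consists of three sectors of angle $\pi/3$. For this cone there may be no extremal point to choose: no point $x$ of the set $\{0,1,e^{i\pi/3}\}$ has both of the other points in $x+C$.
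\end{remark}

The theorem rests on an estimate at a single scale.

\begin{lemma}\label{lem:scale}
  Let $\mu$ be a finite measure on $\R^n$, let $C$ be a Borel cone with $C\cup(-C)=\R^n$, and let $r,\eps>0$. Then the set
  \[
    A=\bigl\{x\in\R^n:\mu\bigl(C(x,r)\bigr)<\eps\mu\bigl(B(x,2r)\bigr)\bigr\}
  \]
  satisfies $\mu(A)\le2\cdot5^n\eps\mu(\R^n)$.
\end{lemma}

\begin{proof}
  By Fubini's theorem, both sides of the inequality defining $A$ are Borel functions of $x$, so $A$ is a Borel set. Fix $z\in\R^n$ and let $S=A\cap B(z,r/2)$. Every pair $(x,y)\in S\times S$ satisfies $y\in C(x,r)$ or $x\in C(y,r)$. Integrating with respect to $\mu\times\mu$, and then using the definition of $A$, we get
  \[
    \mu(S)^2\le2\int_S\mu\bigl(C(x,r)\bigr)\,d\mu(x)\le2\eps\mu(S)\mu\bigl(B(z,5r/2)\bigr).
  \]
  Hence, whether or not $\mu(S)=0$,
  \begin{equation}\label{eq:local}
    \mu\bigl(A\cap B(z,r/2)\bigr)\le2\eps\mu\bigl(B(z,5r/2)\bigr).
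  \end{equation}
  For any Borel set $E$, Fubini's theorem gives $\int_{\R^n}\mu(E\cap B(z,t))\,dz=\omega t^n\mu(E)$, where $\omega$ is the volume of the unit ball. Integrating \eqref{eq:local} in $z$ thus yields $(r/2)^n\mu(A)\le2\eps(5r/2)^n\mu(\R^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  (1) For $N\in\N$, the claim at points with $|x|<N$ involves only the restriction of $\mu$ to $B(0,N)$, so we may take $\mu$ to be finite. For $i\ge1$, let $A_i$ be the set of Lemma \ref{lem:scale} with $r=2^{-i-1}$ and $\eps=f(2^{-i})$. Since $f$ is increasing, \eqref{eq:int} gives $\sum_if(2^{-i})<\infty$, and so $\sum_i\mu(A_i)<\infty$. By the Borel--Cantelli lemma, $\mu$-almost every $x$ lies outside $A_i$ for all large $i$. For such $x$ and $i$, and for $2^{-i-1}\le r\le2^{-i}$, we have
  \[
    \mu\bigl(C(x,r)\bigr)\ge\mu\bigl(C(x,2^{-i-1})\bigr)\ge f(2^{-i})\mu\bigl(B(x,2^{-i})\bigr)\ge f(r)\mu\bigl(B(x,r)\bigr).
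  \]

  (2) Take a finite set $Z\subset S^{n-1}$ such that each $\theta\in S^{n-1}$ is within distance $\alpha$ of some $\zeta\in Z$. Then $(y-x)\cdot\zeta\ge(y-x)\cdot\theta-\alpha|y-x|$ for all $x$ and $y$, so $H(x,\theta,\alpha)\subset H(x,\zeta)$. It therefore suffices to apply (1) to the finitely many directions in $Z$.
\end{proof}

Finally, we show that Theorem \ref{thm:main}(1) and the corresponding part of Corollary \ref{cor:dim} hold for no other Borel cones.

\begin{proposition}\label{prop:sharp}
  If $C$ is a cone with $C\cup(-C)\ne\R^n$, then there is a nonzero measure $\mu$ such that $\udimloc(\mu,x)\le1$ and $\mu(x+C)=0$ at $\mu$-almost every $x$.
\end{proposition}

\begin{proof}
  Pick $v\notin C\cup(-C)$. If $v=0$, the Dirac mass at the origin will do. Otherwise, let $\mu$ be the length measure on the line $L=\R v$. Since $C$ is a cone, $C\cap L\subset\{0\}$, and thus $(x+C)\cap L\subset\{x\}$ for every $x\in L$.
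\end{proof}

\end{document}
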